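\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{(-\Delta)^{s}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\slope}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the classification for a weighted singular fractional problem in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Guo--Zhang classification of positive solutions to $\Ls u=x_n^{\alpha}u^{-\gamma}$ in the half space with zero exterior data, including the sharp existence range $-2s<\alpha<(\gamma-1)s$. The main point is that solutions are ordered by the number $\inf u/x_n^{s}$. This follows from evaluating the Poisson kernel of a large ball at two points, and it gives uniqueness and one-dimensional symmetry at once. We need no growth estimate, moving planes, or linear Liouville theorem, and we treat all $0<s\leq1$ and $n\geq1$ together.
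\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Let $n\geq1$, $0<s\leq1$, $\gamma>0$ and $\alpha\in\R$, and write $\R^n_+=\{x=(x',x_n):x_n>0\}$. This paper concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
\Ls u=x_n^{\alpha}u^{-\gamma}&\text{in }\R^n_+,\\
u>0&\text{in }\R^n_+,\\
u=0&\text{in }\R^n\setminus\R^n_+.
\end{cases}
\end{equation}
For $s<1$ the operator is
\[
\Ls u(x)=C_{n,s}\,PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\]
normalized to have symbol $|\xi|^{2s}$. Let $\mathcal L_{2s}=L^1\big(\R^n,(1+|x|^{n+2s})^{-1}dx\big)$, and put
\[
\X=C(\R^n)\cap\mathcal L_{2s}\quad\text{if }s<1,\qquad\X=C(\R^n)\quad\text{if }s=1.
\]
Unless stated otherwise, an equation or inequality for $\Ls u$ in an open set $\Omega$ is meant pointwise, and includes the requirement $u\in C^{1,1}_{loc}(\Omega)$ (or $u\in C^2(\Omega)$ if $s=1$). A \emph{solution} is a function $u\in\X$ satisfying \eqref{eq:main}. A \emph{supersolution} is defined in the same way, with $\geq$ in the first line of \eqref{eq:main}. Nothing further is assumed at infinity.

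The theory of such singular equations in bounded domains was developed by Crandall, Rabinowitz and Tartar \cite{CRT}; see also \cite{BO,LM}. In the half space, Montoro, Muglia and Sciunzi \cite{MMS,MMS1} classified the solutions for $s=1$ and $\alpha=0$. For $s<1$ and $\alpha=0$, one-dimensional symmetry is due to Guo and Wu \cite{GW}, as reported in \cite{GZ}.

The complete classification for \eqref{eq:main} was obtained by Guo and Zhang \cite{GZ}. They first show that every solution has the form $Kx_n^s+O\big(x_n^{(\alpha+2s)/(1+\gamma)}\big)$. This step uses estimates for the Green function of $\R^n_+$, a barrier in a strip, and the Liouville theorem for $s$-harmonic functions in $\R^n_+$. They then prove symmetry by moving planes after a Kelvin transform, and identify the solution using the continuous dependence of a model family on $K$.

More recently, Guo, Li and Zhang \cite{GLZ} classified the solutions of the local equation $-\Delta u=f(x)u^{-\gamma}$ in Lipschitz cones, where $f$ lies between two positive constants. They replace moving planes by a growth estimate and an oscillation reduction based on a nonlinear boundary Harnack principle. In the half space, they deduce symmetry from the classification and translation invariance.

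Our aim is to prove all the main theorems of \cite{GZ} from one elementary comparison lemma, without estimating an unknown solution beforehand.

\subsection{Main contributions}
The four theorems below are those of \cite{GZ}; our contribution is the proof. They include the case $s=1$, which is stated in \cite{GZ} with the proof omitted. Throughout, we write
\[
\beta=\frac{\alpha+2s}{1+\gamma},\qquad h(x)=(x_n)_+^s.
\]

\begin{theorem}\label{thm:range}
Problem \eqref{eq:main} has a solution if and only if
\begin{equation}\label{eq:range}
-2s<\alpha<(\gamma-1)s,\qquad\text{that is,}\qquad0<\beta<s.
\end{equation}
\end{theorem}

In this range there is a one-parameter family of solutions.

\begin{theorem}\label{thm:construction}
Suppose that \eqref{eq:range} holds.
\begin{itemize}
\item[(1)] For some $C=C(s,\gamma,\alpha)>0$, the function $U_0=C(x_n)_+^{\beta}$ is a solution.
\item[(2)] For each $K>0$ there is a solution $U_K=U_K(x_n)$ such that $U_K(t)/t^s\to K$ as $t\to\infty$.
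\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:properties}
Suppose that \eqref{eq:range} holds, and let $K\geq0$.
\begin{itemize}
\item[(1)] $\max\{Kt^s,U_0(t)\}\leq U_K(t)\leq Kt^s+U_0(t)$ for $t\geq0$.
\item[(2)] For all $\lambda>0$,
\[
U_{\lambda K}(t)=\lambda^{-\frac{\alpha+2s}{s(\gamma-1)-\alpha}}\,U_K\Big(\lambda^{\frac{1+\gamma}{s(\gamma-1)-\alpha}}t\Big).
\]
\item[(3)] $U_K$ is strictly increasing on $[0,\infty)$.
\end{itemize}
\end{theorem}

The main result is that this family is complete.

\begin{theorem}\label{thm:classification}
Suppose that \eqref{eq:range} holds, and let $u$ be a solution of \eqref{eq:main}. Then:
\begin{itemize}
\item[(1)] $u$ depends only on $x_n$.
\item[(2)] $u=U_K$ for exactly one $K\geq0$.
\end{itemize}
\end{theorem}

\subsection{Key idea}
In \cite{GZ} the parameter $K$ of a solution is a limit at infinity, and much of the work goes into showing that this limit exists. We use an infimum instead. The \emph{slope} of a function $w\geq0$ is
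\[
\slope(w)=\inf_{x\in\R^n_+}\frac{w(x)}{x_n^s}\in[0,\infty).
\]
It is always defined, and it is unchanged by translations in $x'$.

\begin{lemma}[Comparison by slope]\label{lem:comparison}
Let $\alpha\in\R$ be arbitrary, and let $u$ be a solution of \eqref{eq:main}.
\begin{itemize}
\item[(1)] If $v$ is a supersolution and $\slope(u)\leq\slope(v)$, then $u\leq v$. In particular, two solutions with the same slope coincide.
\item[(2)] $u$ depends only on $x_n$.
\end{itemize}
\end{lemma}

The reason is as follows. The difference $u-v$ is $s$-subharmonic where it is positive. It lies below $u-\slope(u)h$, which is nonnegative, $s$-superharmonic, and has slope zero. By Lemma~\ref{lem:sandwich} below, this forces $u-v\leq0$.

Lemma~\ref{lem:sandwich} is a form of the classical principle that a subharmonic minorant of a potential is nonpositive; see \cite{AG}. Its proof borrows a device from Chen, Li, Zhang and Cheng \cite{CLZC}, who established the linear Liouville theorem by differentiating the Poisson integral in the balls $B_R(Re_n)$ and splitting it into a near and a far part. We use the same balls and the same splitting, but we compare values at two points rather than differentiate. The argument then applies to sub- and supersolutions, and no integral has to be computed.

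Since Lemma~\ref{lem:comparison} holds for every $\alpha$, it also leads to non-existence for $\beta\geq s$. To construct $U_K$, we keep from \cite{GZ} the barriers $Kh$ and $Kh+U_0$ and the use of a monotone exhaustion. We exhaust by balls compactly contained in $\R^n_+$, where the equation for $u-Kh$ is not singular. The usual Schauder fixed point argument (compare \cite{BO}) then replaces the continuity method and regularization of \cite{GZ}. The deduction of Theorem~\ref{thm:properties}\,(2) and (3) from scaling follows \cite{GZ}.

\section{Preliminaries}

\subsection{Linear theory}
We quote four standard facts. For $s=1$ they are classical; see \cite{GT}. Only the first two enter the proof of Lemma~\ref{lem:comparison}. The last two are used only to construct $U_K$.

\smallskip
\noindent\textbf{(F1)} \emph{The Poisson formula} \cite[Theorem 2.10 and Lemma A.5]{Bu}. Let $B=B_R(a)$. There is a positive measure $\mu_B$ on $\R^n\setminus B$ such that, for every $x\in B$,
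\[
d\omega_B^x(y)=\frac{(R^2-|x-a|^2)^s}{|x-y|^n}\,d\mu_B(y)
\]
is a probability measure. For $g\in\X$, the function equal to $\int g\,d\omega^x_B$ at $x\in B$ and to $g$ outside $B$ belongs to $\X$, and is smooth and $s$-harmonic in $B$. Explicitly, $d\mu_B=c_{n,s}(|y-a|^2-R^2)^{-s}dy$ if $s<1$, and $\mu_B$ is a multiple of the surface measure on $\partial B$ if $s=1$.

\smallskip
\noindent\textbf{(F2)} \emph{The function $h$ satisfies $\Ls h=0$ in $\R^n_+$.} For $n=1$ see \cite[Proposition 3.1]{RS}. On functions of $x_n$ alone, integration in $y'$ reduces $\Ls$ to the one-dimensional operator.

\smallskip
\noindent\textbf{(F3)} \emph{The Dirichlet problem in a ball} \cite[Proposition 1.1]{RS}. For a ball $B$ and $f\in C(\overline B)$, let $G_Bf$ be the weak solution of $\Ls v=f$ in $B$ with $v=0$ outside $B$. Then $G_B$ is a bounded linear map from $C(\overline B)$ to $C^{0,s}(\R^n)$. By the weak maximum principle, $G_Bf\geq0$ if $f\geq0$.

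\smallskip
\noindent\textbf{(F4)} \emph{Interior regularity} (\cite[Corollaries 2.4 and 2.5]{RS}, applied to mollifications). Let $v\in L^\infty_{loc}(\R^n)\cap\mathcal L_{2s}$ satisfy $\Ls v=f$ in an open set $\Omega$ in the sense of distributions. If $f\in L^\infty_{loc}(\Omega)$, then $v$ has a representative in $C^{\sigma}_{loc}(\Omega)$ for all $0<\sigma<2s$. If $v,f\in C^\sigma_{loc}(\Omega)$, where $\sigma>0$ and neither $\sigma$ nor $\sigma+2s$ is an integer, then $v\in C^{\sigma+2s}_{loc}(\Omega)$.

\subsection{Maximum principles}
We use the ordinary maximum principle in the following form.

\begin{lemma}[Maximum principle]\label{lem:mp}
Let $z\in\X$. If the set $\{z>0\}$ is bounded and $\Ls z\leq0$ in this set, then $z\leq0$.
\end{lemma}

\begin{proof}
For $s=1$ this is the classical weak maximum principle. Let $s<1$. If $\{z>0\}$ is not empty, then $z$ attains a positive global maximum at some point $\bar x$. Since $z$ is not constant, the defining integral gives $\Ls z(\bar x)>0$, a contradiction.
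\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}[Maximum principle in the half space]\label{lem:sandwich}
Let $w\in\X$ be nonnegative, vanish outside $\R^n_+$, and satisfy $\Ls w\geq0$ in $\R^n_+$. Let $z\in\X$ satisfy
\[
z\leq w\quad\text{in }\R^n,\qquad\Ls z\leq0\quad\text{in }\{z>0\}.
\]
Then $z\leq\slope(w)h$.
\end{lemma}

\begin{proof}
Consider the balls $B=B_R(Re_n)=\{y:|y|^2<2Ry_n\}$, which increase to $\R^n_+$ as $R\to\infty$. Let $w_R\geq0$ be the function given by (F1) with $g=w$. The set $\{w_R>w\}$ lies in $B$, and the set $\{z>w_R\}$ lies in $B\cap\{z>0\}$. So Lemma~\ref{lem:mp} applies to $w_R-w$ and to $z-w_R$, and gives
\begin{equation}\label{eq:between}
z\leq w_R\leq w.
\end{equation}

Fix $x,p\in\R^n_+$ and $\varepsilon>0$, and let $R$ be so large that $x,p\in B$. By (F1),
\[
d\omega^x_B(y)=Q_R\,\frac{|p-y|^n}{|x-y|^n}\,d\omega^p_B(y),\qquad Q_R=\left(\frac{2Rx_n-|x|^2}{2Rp_n-|p|^2}\right)^{s}.
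\]
Choose $M$, independent of $R$, such that $|p-y|^n\leq(1+\varepsilon)|x-y|^n$ for $|y|>M$. If instead $|y|\leq M$ and $y\notin B$, then $y_n\leq M^2/(2R)$. Since $w$ is uniformly continuous on $\{|y|\leq M\}$ and vanishes for $y_n\leq0$, we have $w(y)\leq\varepsilon$ at all such points once $R$ is large. As $\omega_B^x$ has mass one, \eqref{eq:between} yields
\begin{align*}
z(x)\leq w_R(x)&=\int_{|y|\leq M}w\,d\omega^x_B+\int_{|y|>M}w\,d\omega^x_B\\
&\leq\varepsilon+(1+\varepsilon)Q_R\,w_R(p)\leq\varepsilon+(1+\varepsilon)Q_R\,w(p).
\end{align*}
Letting $R\to\infty$ and then $\varepsilon\to0$, we get $z(x)\leq x_n^s\,w(p)/p_n^s$. Taking the infimum over $p$ proves the claim in $\R^n_+$. Outside $\R^n_+$ we have $z\leq w=0$.
\end{proof}

\subsection{Comparison and scaling of solutions}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
(1) Put $w=u-\slope(u)h$ and $z=u-v$. By the definition of the slope, $w\geq0$ and $\slope(w)=0$. By (F2), $\Ls w=x_n^\alpha u^{-\gamma}>0$ in $\R^n_+$. Since $v\geq\slope(v)h\geq\slope(u)h$, we have $z\leq w$. Finally,
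\[
\Ls z\leq x_n^{\alpha}(u^{-\gamma}-v^{-\gamma})\leq0\qquad\text{in }\{z>0\}\subset\R^n_+.
\]
Lemma~\ref{lem:sandwich} gives $z\leq0$.

(2) For $\tau\in\R^{n-1}$, the function $u(x'+\tau,x_n)$ is a solution with the same slope as $u$. By (1), it equals $u$.
\end{proof}

\begin{remark}
The same proof works for $\Ls u=f(x_n,u)$ whenever $f$ is nonnegative and nonincreasing in $u$.
\end{remark}

We also record the scaling of \eqref{eq:main}. Let $u$ be a solution and $\lambda>0$. Since $\beta-2s=\alpha-\beta\gamma$,
\begin{equation}\label{eq:scaling}
u_\lambda(x):=\lambda^{-\beta}u(\lambda x)\ \text{ is a solution, and }\ \slope(u_\lambda)=\lambda^{s-\beta}\slope(u).
\end{equation}

\section{Existence and non-existence}

\subsection{Existence}
In this subsection $0<\beta<s$.

\begin{proof}[Proof of Theorem~\ref{thm:construction} (1)]
By homogeneity, $\Ls t_+^\beta=\kappa\,t^{\beta-2s}$ for $t>0$, where $\kappa=\kappa(s,\beta)$. We check the well-known fact that $\kappa>0$. If $s=1$, then $\kappa=\beta(1-\beta)$. If $s<1$, put $\theta=\beta/s\in(0,1)$. By the concavity of $t^\theta$,
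\[
t_+^\beta\leq\ell(t):=(1-\theta+\theta t)_+^s\qquad\text{for all }t\in\R,
\]
with equality at $t=1$ but not at $t=0$. Since $\Ls\ell(1)=0$ by (F2),
\[
\kappa=\Ls(t_+^\beta-\ell)(1)=C_{1,s}\int_{\R}\frac{\ell(t)-t_+^\beta}{|1-t|^{1+2s}}\,dt>0.
\]
Hence $U_0=\kappa^{-1/(1+\gamma)}(x_n)_+^\beta$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction} (2)]
We look for $U_K=Kh+v$ with $v\geq0$. By (F2), the equation becomes
\begin{equation}\label{eq:v}
\Ls v=F(x,v),\qquad F(x,t)=x_n^\alpha(Kx_n^s+t)^{-\gamma}.
\end{equation}
Because $K>0$, the function $F$ is smooth on $\R^n_+\times[0,\infty)$. It decreases in $t$, so that $0<F(x,t)\leq F(x,0)$. By repeated use of (F4), a nonnegative $v\in L^\infty_{loc}(\R^n)\cap\mathcal L_{2s}$ that solves \eqref{eq:v} in the sense of distributions in an open subset of $\R^n_+$ is smooth there, and so solves \eqref{eq:v} pointwise.

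The balls $D_j=B_{j-1/j}(je_n)$, $j\geq2$, are compactly contained in $\R^n_+$ and increase to $\R^n_+$. By (F3), the map $v\mapsto G_{D_j}F(\cdot,v)$ sends the closed convex set $\{v\in C(\overline{D_j}):v\geq0\}$ continuously into itself. Its range is bounded in $C^{0,s}$, hence relatively compact. Schauder's fixed point theorem gives a continuous function $v_j\geq0$ that solves \eqref{eq:v} in $D_j$ and vanishes outside $D_j$.

Suppose that $0\leq V\in\X$ and $\Ls V\geq F(x,V)$ in $D_j$. Then $\Ls(v_j-V)\leq0$ in $\{v_j>V\}\subset D_j$, so $v_j\leq V$ by Lemma~\ref{lem:mp}. Both $V=v_{j+1}$ and $V=U_0$ are admissible. Therefore $v_j$ increases to a function $v$ with $0\leq v\leq U_0$.

For $\varphi\in C_c^\infty(\R^n_+)$ and large $j$, we have
\[
\int_{\R^n}v_j\,\Ls\varphi\,dx=\int_{\R^n_+}F(x,v_j)\,\varphi\,dx.
\]
Since $|\Ls\varphi|\leq C(1+|x|)^{-n-2s}$ and $U_0\in\mathcal L_{2s}$, dominated convergence applies on both sides. Thus $v$ solves \eqref{eq:v} in $\R^n_+$ in the sense of distributions, and we take its smooth representative there. The bound $0\leq v\leq U_0$ shows that $v$ is continuous across $\{x_n=0\}$. Hence $U_K=Kh+v$ is a solution of \eqref{eq:main}, and
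\begin{equation}\label{eq:bounds}
Kh\leq U_K\leq Kh+U_0.
\end{equation}
It depends only on $x_n$ by Lemma~\ref{lem:comparison}\,(2). Since $\beta<s$, \eqref{eq:bounds} gives $U_K(t)/t^s\to K$ as $t\to\infty$.
\end{proof}

The bounds \eqref{eq:bounds} hold trivially for $K=0$ as well. As $\beta<s$, they imply
\begin{equation}\label{eq:slopeUK}
\slope(U_K)=K\qquad\text{for all }K\geq0.
\end{equation}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $0<\beta<s$, then $U_0$ is a solution. Conversely, let $u$ be a solution. We rule out the two remaining ranges of $\beta$.

\smallskip
\emph{Case 1: $\beta\leq0$.} Fix $\eta\in C_c^\infty(\R^n_+)$ with $\eta(e_n)=1$, and let $S$ be its support. Since $u$ is continuous, $u(0)=0$ and $\beta\leq0$, the solutions $u_\lambda$ in \eqref{eq:scaling} satisfy $m_\lambda:=\max_Su_\lambda\to0$ as $\lambda\to0$. For small $\lambda$, the function $u_\lambda-\eta$ is negative at $e_n$ and nonnegative outside $S$. It therefore attains its global minimum at some $\bar x\in S$, and
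\[
m_\lambda^{-\gamma}\min_{x\in S}x_n^\alpha\leq\Ls u_\lambda(\bar x)\leq\Ls\eta(\bar x)\leq\|\Ls\eta\|_{L^\infty}.
\]
This is impossible as $\lambda\to0$.

\smallskip
\emph{Case 2: $\beta\geq s$.} By Lemma~\ref{lem:comparison}\,(2), $u=u(x_n)$. Let $\lambda\geq1$. The function $\lambda^{-s}u(\lambda x)=\lambda^{\beta-s}u_\lambda(x)$ is a solution multiplied by a constant that is at least $1$, so it is a supersolution. Its slope is $\slope(u)$. By Lemma~\ref{lem:comparison}\,(1), it lies above $u$. In other words, $u(t)/t^s$ is nondecreasing for $t>0$.

It follows that, for each $T>0$, the function
\[
z(x)=\frac{u(T)}{T^s}\,(x_n-T)_+^s
\]
lies below $u$. By (F2), it is $s$-harmonic in $\{z>0\}$. Lemma~\ref{lem:sandwich} with $w=u$ gives $z\leq\slope(u)h$. Dividing by $x_n^s$ and letting $x_n\to\infty$, we find $u(T)\leq\slope(u)T^s$. The reverse inequality holds by definition, so $u=\slope(u)h$. Then $\Ls u=0$ in $\R^n_+$, which contradicts \eqref{eq:main}.
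\end{proof}

\section{Classification of global solutions}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Part (1) is Lemma~\ref{lem:comparison}\,(2). For part (2), let $K=\slope(u)$. By \eqref{eq:slopeUK}, the solutions $u$ and $U_K$ have the same slope, so $u=U_K$ by Lemma~\ref{lem:comparison}\,(1). Again by \eqref{eq:slopeUK}, different values of $K$ give different solutions.
\end{proof}

\section{Further properties of global solutions}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
(1) Lemma~\ref{lem:comparison}\,(1) and \eqref{eq:slopeUK} show that $U_K$ is nondecreasing in $K$. In particular $U_K\geq U_0$. The other two inequalities are \eqref{eq:bounds}.

(2) By \eqref{eq:scaling}, and since a solution is determined by its slope,
\begin{equation}\label{eq:family}
\rho^{-\beta}U_K(\rho t)=U_{\rho^{s-\beta}K}(t)\qquad\text{for all }\rho>0.
\end{equation}
Take $\rho=\lambda^{1/(s-\beta)}$ and use $s-\beta=\frac{s(\gamma-1)-\alpha}{1+\gamma}$.

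(3) For $t>0$ and $\rho>1$, \eqref{eq:family} and the monotonicity in $K$ give
\[
U_K(\rho t)=\rho^{\beta}U_{\rho^{s-\beta}K}(t)\geq\rho^\beta U_K(t)>U_K(t)>0=U_K(0).\qedhere
\]
\end{proof}

\end{document}
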